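\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[dvipsnames,svgnames]{xcolor}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\defin}[1]{\emph{\textcolor{ForestGreen}{#1}}}
\newcommand{\header}[1]{\textcolor{DarkOrchid}{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\mex}{mex}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}

\begin{document}
\title{Lower bounds for proper sample compression schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample compression scheme replaces a labeled set of vertices of a hypergraph by a few of these vertices and a few bits, from which all the labels can be recovered.
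The scheme is \emph{proper} if what it recovers is a hyperedge.
Hypergraphs of VC-dimension $d$ have schemes of size $\Oh(d^2\log^2 d)$ (Cai et al., 2026), but the best general bound for proper schemes is $2^{\Oh(d)}$ (Chernikov, 2026).
We prove two lower bounds for proper schemes.
First, exponential size is necessary when the reconstruction has to be measurable: there is a Borel hypergraph of VC-dimension at most $2d+1$ for which every such scheme keeps at least $2^d-1$ vertices, however many bits it uses.
Second, there are finite hypergraphs of VC-dimension $d$ for which the least size of a proper scheme is exactly $2d-1$, although an improper scheme of size $d$ exists.
Whether all finite hypergraphs have proper schemes of polynomial size remains open.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that some elements of a universe are labeled according to whether they lie in an unknown member of a known family of sets.
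Littlestone and Warmuth~\cite{LW86} asked when all these labels can be recovered from a bounded number of the labeled elements, and they showed that a method for doing so is a learning algorithm.
This paper is about the cost of recovering not just the labels, but a member of the family that explains them.

A \defin{hypergraph} $H$ consists of a set $V(H)$ of \defin{vertices}, which may be infinite, and a nonempty family $E(H)$ of subsets of $V(H)$, the \defin{hyperedges}.
Given finite sets $X^+,X^-\subseteq V(H)$, a set of vertices \defin{realizes} $(X^+,X^-)$ if it contains $X^+$ and is disjoint from $X^-$.
The pair is a \defin{sample} if some hyperedge realizes it.
Its \defin{subsamples} are the pairs $(Y^+,Y^-)$ with $Y^+\subseteq X^+$ and $Y^-\subseteq X^-$.
A finite set of vertices is \defin{shattered} if each of its subsets is its intersection with some hyperedge.
The \defin{VC-dimension} of $H$ is the largest size of a shattered set.

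A \defin{sample compression scheme} of $H$ consists of two maps.
The \defin{compressor} $\kappa$ sends each sample to one of its subsamples together with a bitstring.
The \defin{reconstructor} $\rho$ sends each pair of a sample and a bitstring to a set of vertices.
We require that $\rho(\kappa(S))$ realizes $S$ for every sample $S$.
If the largest subsample returned by $\kappa$ has $k$ vertices and the longest bitstring has length $b$, then the scheme \defin{keeps} $k$ vertices, \defin{uses} $b$ bits, and has \defin{size} $k+b$.
It is \defin{proper} if every value of $\rho$ is a hyperedge.

Floyd and Warmuth~\cite{FW95,W03} asked whether VC-dimension $d$ guarantees a scheme of size $d$.
The same question with $\Oh(d)$ in place of $d$ is known as the sample compression conjecture.
Moran and Yehudayoff~\cite{MY16} obtained size $2^{\Oh(d)}$, and Cai et al.~\cite{Cai26} recently lowered this to $\Oh(d^2\log^2 d)$.
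Both reconstructors take a majority vote of hyperedges, so these schemes are not proper.

Bourneuf, Hodor, Micek, and Rambaud~\cite{BHMR26} constructed proper schemes of size $\Oh(t\log t)$ for balls in graphs of treewidth or cliquewidth $t$.
They asked whether proper schemes of bounded size exist for several wider classes, and they raised the possibility that linear size is enough there.
Chernikov~\cite{Che26} then settled existence in full generality: every hypergraph of VC-dimension $d$, finite or not, has a proper scheme of size $2^{\Oh(d)}$.
This leaves an exponential gap, as the known lower bounds are linear in $d$.

Our main result is an exponential lower bound for measurable schemes.
A hypergraph is \defin{Borel} if $V(H)$ is a Polish space and the hyperedges can be listed as $(e_\gamma)_{\gamma\in\Gamma}$, for a Polish space $\Gamma$, so that $\{(\gamma,v)\mid v\in e_\gamma\}$ is a Borel set.
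A scheme of such a hypergraph is \defin{measurable} if for all integers $p,q\geq0$ and every bitstring $\beta$, the tuples $(x_1,\dots,x_p,y_1,\dots,y_q,v)$ such that $Y=(\{x_1,\dots,x_p\},\{y_1,\dots,y_q\})$ is a sample and $v\in\rho(Y,\beta)$ form a universally measurable set.
Nothing is asked of the compressor.
An assumption of this kind is the standard way to turn a scheme on an uncountable universe into a learning algorithm, see~\cite{Kal12}.

\begin{theorem}\label{thm:main}
For every positive integer $d$, there is a Borel hypergraph of VC-dimension at most $2d+1$ for which every measurable proper sample compression scheme keeps at least $2^d-1$ vertices.
This holds even for schemes whose bitstrings have unbounded length.
\end{theorem}

Thus, for measurable proper schemes, the sample compression conjecture is false, and so is its polynomial version.
The samples that we use have exactly $2^d-1$ vertices, and each is realized by a single hyperedge.
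We show that from almost all of them not even one vertex can be discarded.

The proof uses no choice beyond dependent choice.
In Solovay's model~\cite{Sol70}, where all sets are measurable, the bound therefore applies to all proper schemes.
So, if an inaccessible cardinal is consistent, then Chernikov's theorem with a subexponential bound cannot be proved in $\mathsf{ZF}+\mathsf{DC}$.

\subsection{Finite hypergraphs}

Measurability is no restriction on a finite hypergraph, and here we do not obtain a superlinear bound.
We do show that proper schemes can need almost twice as many vertices as the VC-dimension, and that bits are no substitute for these vertices.

\begin{theorem}\label{thm:finite}
For all integers $d\geq2$ and $b\geq0$, there is a finite hypergraph $H$ of VC-dimension $d$ such that
\begin{enumerate}[\upshape(i)]
\item every proper scheme of $H$ that uses at most $b$ bits keeps at least $2d-1$ vertices, and
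\item $H$ has a proper scheme of size at most $2d-1$ and an improper scheme of size at most $d$.
\end{enumerate}
\end{theorem}

Taking $b=2d$, we get a hypergraph whose smallest proper scheme has size exactly $2d-1$.
So the question of Floyd and Warmuth about size $d$ has a negative answer for proper schemes.
We know of no earlier finite hypergraphs that force a proper scheme to keep more than $d$ vertices when many bits are allowed.

The next statement shows why the proof of Theorem~\ref{thm:main} cannot be carried over to finite hypergraphs.

\begin{proposition}\label{prop:hall}
Let $\mathcal F$ be a family of samples of a hypergraph, no two of which are realized by a common hyperedge.
Then one can assign to each $(X^+,X^-)\in\mathcal F$ a shattered subset of $X^+\cup X^-$ so that distinct samples receive distinct sets.
\end{proposition}

On such a family, the assigned set identifies the sample, and hence a hyperedge realizing it.
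The samples behind Theorem~\ref{thm:main} form such a family and contain no shattered pair.
A non-measurable reconstructor can therefore handle all of them from at most one vertex each.
In Theorem~\ref{thm:finite}, by contrast, many of the difficult samples are realized by the same hyperedge.

\subsection{Related results}

Proper schemes of size $d$ exist for extremal classes~\cite{MW16} and for complexes of oriented matroids~\cite{CKP24}.
P\'alv\"olgyi and Tardos~\cite{PT20} showed that size $d$ is not always attainable when the reconstructor does not see the labels of the kept vertices.
For improper schemes as defined here, no hypergraph is known to need more than $d$ vertices~\cite{Cai26}.
Ben-David, Hrube\v{s}, Moran, Shpilka, and Yehudayoff~\cite{BHMSY17} related proper schemes to monotone ones and found a monotone compression problem that is independent of $\mathsf{ZFC}$.
Hart~\cite{Har19} showed that this problem has no Borel solution.
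The family in question has infinite VC-dimension.

Several of our tools are borrowed.
That a forest may have no measurable choice of roots is a basic phenomenon of orbit equivalence theory, see~\cite{KM04}.
The parity argument in Lemma~\ref{lem:coset} comes from the study of Cayley graphs of free profinite groups~\cite{GR78,RZ93}, and Otto~\cite{Ott12} constructed finite groups with similar acyclicity properties.
Coset complexes were used for lower bounds in multiclass learning in~\cite{BCDMY22}.
The hypergraph of Theorem~\ref{thm:finite} is built on the Reed--Solomon form of a digital net, see~\cite{RT97}.
Proposition~\ref{prop:hall} rests on the linear algebra proof of the Sauer--Shelah lemma~\cite{Smo97}.

\subsection{Overview of the paper}

Section~\ref{sec:prelim} collects facts on chordal graphs and profinite groups, and Section~\ref{sec:overview} explains the ideas.
Section~\ref{sec:chordal} turns a colored chordal graph into a hypergraph of small VC-dimension.
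Section~\ref{sec:measurable} applies this to one particular graph and proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite} and Proposition~\ref{prop:hall} in Section~\ref{sec:hall}.
We close with open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.
Graphs may be infinite, and cliques may be empty.
For a vertex $x$, we denote its set of neighbors by \defin{$N(x)$} and put $N[x]=N(x)\cup\{x\}$.
For a set $C$ of vertices, \defin{$N(C)$} is the set of vertices outside $C$ with a neighbor in $C$.
We identify a component with its vertex set.

\subsection{Chordal graphs}

A graph is \defin{chordal} if it has no induced cycle of length at least four.
Every finite chordal graph has a tree decomposition whose bags are cliques~\cite{Gav74}.
We use two standard facts about tree decompositions.
Finitely many pairwise intersecting subtrees of a tree have a common node.
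For every set $Y$ of vertices of a finite graph, every tree decomposition has a bag whose removal leaves at most $|Y|/2$ vertices of $Y$ in each component.
The next three lemmas are folklore; we include proofs because our graphs are infinite.

\begin{lemma}\label{lem:dominate}
Let $K$ be a finite clique of a chordal graph $G$, and let $C$ be a nonempty connected set of vertices with $K\subseteq N(C)$.
Then some vertex of $C$ is adjacent to all of $K$.
\end{lemma}

\begin{proof}
We may assume that $C$ is finite.
Take a tree decomposition of $G[K\cup C]$ into cliques.
The nodes whose bags meet $C$ form a subtree, and so do the nodes whose bags contain a given vertex of $K$.
These subtrees pairwise intersect, so one bag contains $K$ and a vertex of $C$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $G$ be a chordal graph whose cliques have at most $m$ vertices, and let $Y\subseteq V(G)$ be finite.
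Then $G$ has a clique $K$ such that every component of $G-K$ contains at most $|Y|/2$ vertices of $Y$.
\end{lemma}

\begin{proof}
For finite graphs, this follows from the facts above.
Suppose that it fails for $G$.
Then for every clique $K$, there is a finite connected set $F_K$ that avoids $K$ and contains more than $|Y|/2$ vertices of $Y$.
Let $U_0=Y$, and let $U_{t+1}$ be the union of $U_t$ and the sets $F_K$ over all cliques $K\subseteq U_t$.
Let $K$ be a clique given by the statement for the finite graph $G[U_{m+1}]$.
As $|K|\leq m$, there is $t\in\{0,\dots,m\}$ with $K\cap U_{t+1}=K\cap U_t$.
Then $F_{K\cap U_t}$ lies in $U_{t+1}$ and avoids $K$, a contradiction.
\end{proof}

An \defin{$x$-$y$ separator} is a set of vertices other than $x$ and $y$ that meets every $x$-$y$ path.
It is \defin{minimal} if no proper subset of it is an $x$-$y$ separator.

\begin{lemma}\label{lem:separators}
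For all distinct vertices $x,y$ of a graph $G$ and every integer $k\geq0$, only finitely many minimal $x$-$y$ separators have at most $k$ vertices.
\end{lemma}

\begin{proof}
If $k=0$ or there is no $x$-$y$ path, then the only candidate is the empty set.
Otherwise, fix an $x$-$y$ path.
Each minimal separator $S$ contains one of its finitely many inner vertices $p$, and $S\setminus\{p\}$ is a minimal $x$-$y$ separator of $G-p$.
We conclude by induction on $k$.
\end{proof}

\subsection{Free profinite groups}

The \defin{free profinite group} $\Gamma$ on generators $g_1,\dots,g_m$ is the inverse limit of the finite quotients of the free group on these generators.
It is a compact metrizable group in which the free group is dense.
Every map from the generators to a finite group extends uniquely to a continuous homomorphism on $\Gamma$.
The open normal subgroups form a neighborhood base of the identity.
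Consequently, disjoint compact subsets of $\Gamma$ have disjoint images in some finite quotient, and one quotient serves for finitely many such pairs.
The \defin{Haar measure} is a Borel probability measure on $\Gamma$ that is invariant under left and right translations.

A subset of a Polish space is \defin{universally measurable} if it is measurable for the completion of every Borel probability measure.
These sets form a $\sigma$-algebra containing the Borel sets, and they are preserved by taking preimages under continuous maps.

\section{Overview of the proofs}\label{sec:overview}

\subsection{Measurable schemes}

Take a tree whose edges are colored with $m$ colors, so that every color appears many times at every node.
Call each component that remains after deleting the edges of color $j$ a \emph{vertex of color $j$}.
A node $t$ lies in one vertex of each color, and these $m$ vertices, labeled negatively, form a sample.
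Let the hyperedge of $t$ contain a vertex of color $j$ if the path from $t$ to this vertex begins with an edge of color $j$.
This hyperedge avoids the sample of $t$ and meets the sample of every other node.
So a proper reconstructor has to find $t$.

Seen from one side of an edge, the hyperedges of the nodes on the other side behave in only $m$ ways.
This makes the VC-dimension $\Oh(\log m)$.
On the other hand, if the vertex of color $j$ is dropped from the sample of $t$, then the rest is shared with all the nodes joined to $t$ by an edge of color $j$.

This is not yet a lower bound, because the tree can be rooted.
If the edge from $t$ to its parent has color $j$, then $t$ is the highest node in its vertex of color $j$.
Rooting is also how the reconstructors of~\cite{BHMR26} find their way in a tree decomposition.
We rule it out by replacing the nodes with the elements of the free profinite group, and the vertices with cosets.
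The intersection graph of the cosets is still chordal, but now there is an invariant probability measure on the samples, which prevents any measurable use of roots.
Since two samples need no longer be joined by a path of the tree, we need a different definition of the hyperedges.
Section~\ref{sec:chordal} gives one that works in every chordal graph.

\subsection{Finite hypergraphs}

Here a hyperedge is given by a point in a product of $d$ linear orders, and a vertex compares one coordinate of this point with a threshold.
A sample confines the point to a box with $2d$ sides.
An improper reconstructor can use a corner of the box, but a proper one has to find an allowed point inside it.

We let the coordinates be words, and we choose the allowed points so that any $d$ prefixes of total length $n$ determine exactly one of them.
The two sides of the box in a given coordinate share a prefix with the hidden point and continue at random.
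Together they reveal the length of this prefix, but one side alone does not.
Two missing sides therefore hide either a whole prefix, or the way in which a known total length is split between two prefixes.

\section{Hyperedges from chordal graphs}\label{sec:chordal}

Throughout this section, $G$ is a chordal graph with a proper coloring $\col\colon V(G)\to[m]$.
In particular, its cliques have at most $m$ vertices.
For a clique $L$, let \defin{$\mex(L)$} be the least positive integer that is not the color of a vertex of $L$.

Let $R$ be a clique of $G$.
We obtain \defin{$G_R$} from $G$ by adding a vertex $r$ adjacent exactly to $R$.
This graph is again chordal.
For $x\in V(G)\setminus R$, let \defin{$C_R(x)$} be the component of $G_R-N[x]$ that contains $r$, and let
\[
P_R(x)=N(C_R(x)).
\]
Thus $P_R(x)$ consists of the neighbors of $x$ that have a neighbor in $C_R(x)$.
One may think of them as the parents of $x$ when $G$ is rooted at $R$.

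\begin{lemma}\label{lem:parents}
Each set $P_R(x)$ is a clique.
Moreover, there is no infinite sequence $x_0,x_1,\dots$ in $V(G)\setminus R$ with $x_{t+1}\in P_R(x_t)$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $u,v\in P_R(x)$ are distinct and nonadjacent.
A shortest $u$-$v$ path with all inner vertices in $C_R(x)$ forms, together with $x$, an induced cycle of length at least four in $G_R$.
This proves the first assertion.

Now suppose that an infinite sequence exists, and write $C_t=C_R(x_t)$ and $P_t=P_R(x_t)$.
As $P_t$ is a clique containing $x_{t+1}$, the set $C_{t+1}$ avoids $P_t$, and hence $C_{t+1}\subseteq C_t$.
The inclusion is strict since $x_{t+1}$ has a neighbor in $C_t$.
Because $C_t$ is the component of $r$ in $G_R-P_t$, the sets $P_t$ are pairwise distinct.

For $s\leq t$, the vertex $x_s$ is not in $C_s$ and has no neighbor there, so $x_s\notin C_t\cup P_t$.
Thus $P_t$ is an $x_0$-$r$ separator, and the walk $x_0x_1\cdots x_t$ avoids it.
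Each vertex of $P_t$ is adjacent to $x_t$ and to a vertex of $C_t$, so this separator is minimal.
Since $|P_t|\leq m$, this contradicts Lemma~\ref{lem:separators}.
\end{proof}

By Lemma~\ref{lem:parents}, we can define a set \defin{$e_R$} $\subseteq V(G)$ by well-founded recursion.
It contains no vertex of $R$, and for $x\notin R$,
\begin{equation}\label{eq:rule}
x\in e_R\quad\Longleftrightarrow\quad P_R(x)\cap e_R=\emptyset\ \text{ and }\ \col(x)=\mex(P_R(x)).
\end{equation}
We first show that this set meets cliques in the way we need.

\begin{lemma}\label{lem:transversal}
The set $e_R$ is independent.
If $R$ and $Q$ are distinct cliques with $m$ vertices, then $e_R\cap Q\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $x,y\in e_R$ are adjacent.
By~\eqref{eq:rule}, we have $y\notin P_R(x)$.
So $C_R(x)$ avoids $N[y]$, which gives $C_R(x)\subseteq C_R(y)$.
By symmetry, the two sets are equal, and then $P_R(x)=P_R(y)$.
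Now~\eqref{eq:rule} gives $\col(x)=\col(y)$, a contradiction.

For the second assertion, let $C$ be the component of $r$ in $G_R-Q$, and let $L=N(C)\subseteq Q$.
No vertex of $G$ is adjacent to all of $Q$, and neither is $r$, as $Q\neq R$.
By Lemma~\ref{lem:dominate}, we have $L\neq Q$.
Hence $Q$ contains a vertex $x$ of color $\mex(L)$.
This vertex is not in $L$, so it has no neighbor in $C$; in particular $x\notin R$.
It is adjacent to all of $L$, so $C_R(x)=C$ and $P_R(x)=L$.
By~\eqref{eq:rule}, either $L$ meets $e_R$ or $x\in e_R$.
\end{proof}

The reason for taking the \emph{least} missing color is that the rule then survives enlarging the set of parents.

\begin{lemma}\label{lem:enlarge}
Let $x\in V(G)\setminus R$, and let $L$ be a clique with $P_R(x)\subseteq L\subseteq N(x)$.
Then $x\in e_R$ if and only if $L\cap e_R=\emptyset$ and $\col(x)=\mex(L)$.
\end{lemma}

\begin{proof}
Assume that $x\in e_R$.
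Then $L\cap e_R=\emptyset$, since $e_R$ is independent.
Every color smaller than $\col(x)$ appears in $P_R(x)$, and hence in $L$, while $\col(x)$ does not appear in $L$.
So $\col(x)=\mex(L)$.

Conversely, assume that $L\cap e_R=\emptyset$ and $\col(x)=\mex(L)$, and let $j=\mex(P_R(x))$.
Then $j\leq\col(x)$, and by~\eqref{eq:rule} it suffices to show equality.
If $j<\col(x)$, then $L$ contains a vertex $y$ of color $j$, and $y\notin P_R(x)$.
Thus $y$ has no neighbor in $C_R(x)$, so $y\notin R$, and $y$ is adjacent to all of $P_R(x)$.
It follows that $C_R(y)=C_R(x)$ and $P_R(y)=P_R(x)$.
By~\eqref{eq:rule}, we get $y\in e_R$, a contradiction.
\end{proof}

The next lemma says that all the information about $e_R$ that crosses a clique is its intersection with this clique.

\begin{lemma}\label{lem:markov}
Let $K$ be a clique, let $D$ be a component of $G-K$, and let $R$ and $R'$ be cliques disjoint from $D$.
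If $e_R\cap K=e_{R'}\cap K$, then $e_R\cap D=e_{R'}\cap D$.
\end{lemma}

\begin{proof}
Let $x\in D$.
We first show that $P_R(x)\subseteq P_K(x)$.
Let $u\in P_R(x)$.
If $u\in K$, then $u$ is adjacent to the added vertex of $G_K$, so $u\in P_K(x)$.
Otherwise $u\in D$.
There is a path in $G$ from $u$ to $R$ on which no vertex other than $u$ lies in $N[x]$.
As $R$ avoids $D$, this path meets $K$.
Its part from the successor of $u$ to its first vertex in $K$ lies in $C_K(x)$, so again $u\in P_K(x)$.
In the same way, $P_{R'}(x)\subseteq P_K(x)$.

We can therefore apply Lemma~\ref{lem:enlarge} with $L=P_K(x)$ to both $R$ and $R'$.
If $e_R$ and $e_{R'}$ differ on $x$, then they differ on some vertex of $P_K(x)$.
This vertex is a neighbor of $x$ outside $K$, so it lies in $D$.
Repeating the argument yields an infinite sequence, contrary to Lemma~\ref{lem:parents} for the clique $K$.
\end{proof}

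\begin{lemma}\label{lem:vc}
The hypergraph on $V(G)$ whose hyperedges are the sets $e_R$, over all cliques $R$, has VC-dimension less than $2\log_2(m+1)+2$.
\end{lemma}

\begin{proof}
Let $Y$ be a nonempty shattered set, let $y=|Y|$, and let $K$ be given by Lemma~\ref{lem:balanced}.
For a component $D$ of $G-K$, let $y_D=|Y\cap D|\leq y/2$.
Since $e_R$ is independent, $e_R\cap K$ takes at most $m+1$ values.
Fix one of them, and consider only the cliques $R$ that give this value.

By Lemma~\ref{lem:markov}, for each component $D$ there is a set $Y_D$ such that $e_R\cap Y\cap D=Y_D$ whenever $R$ avoids $D$.
A clique meets at most one component.
Hence the number of sets $e_R\cap Y$ is at most
\[
1+\sum_D\bigl(2^{y_D}-1\bigr)\leq1+\sum_D\frac{2y_D}{y}\bigl(2^{y/2}-1\bigr)<2^{y/2+1},
\]
where the first inequality follows from the convexity of $t\mapsto2^t-1$ on $[0,y/2]$.
Altogether, $2^y<(m+1)2^{y/2+1}$, which is the required bound.
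\end{proof}

\section{Measurable schemes}\label{sec:measurable}

Let $\Gamma$ be the free profinite group on $g_1,\dots,g_m$.
For $j\in[m]$, let \defin{$\Gamma_j$} be the closure of the subgroup generated by all the $g_i$ with $i\neq j$.
Let $G$ be the graph whose vertex set is the disjoint union of the coset spaces $\Gamma/\Gamma_1,\dots,\Gamma/\Gamma_m$, where two distinct vertices are adjacent if they intersect as subsets of $\Gamma$.
The space $V(G)$ is compact and metrizable.
Giving color $j$ to the cosets of $\Gamma_j$ yields a proper coloring, and for every $\gamma\in\Gamma$, the set
\[
Q(\gamma)=\{\gamma\Gamma_1,\dots,\gamma\Gamma_m\}
\]
is a clique with $m$ vertices.

\begin{lemma}\label{lem:coset}
The graph $G$ is chordal.
\end{lemma}

\begin{proof}
Suppose that $x_1\cdots x_k$ is an induced cycle with $k\geq4$, with indices taken modulo $k$.
Cosets are compact, so there is a finite quotient $\pi\colon\Gamma\to A$ such that $\pi(x_i)\cap\pi(x_{i'})=\emptyset$ whenever $x_i$ and $x_{i'}$ are distinct and nonadjacent.
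Consider the Cayley multigraph of $A$ with edge set $A\times[m]$, in which $(a,i)$ joins $a$ to $a\pi(g_i)$.
Let $M$ be the group of sets of edges, with symmetric difference written as addition.
The group $A$ acts on $M$ by left translation.

There is a continuous homomorphism from $\Gamma$ to the finite group $M\rtimes A$ that sends each $g_i$ to $(\{(1,i)\},\pi(g_i))$.
It has the form $\gamma\mapsto(z(\gamma),\pi(\gamma))$, where
\[
z(\gamma h)=z(\gamma)+\pi(\gamma)z(h).
\]
If $w$ is a word in the generators and their inverses, then $\pi(\gamma)z(w)$ is the set of edges used an odd number of times by the walk that starts at $\pi(\gamma)$ and follows $w$.
Every $h\in\Gamma_j$ has the same image in $M\rtimes A$ as some word that does not involve $g_j$.
Therefore, if $\gamma$ and $\gamma'$ lie in a common coset $x\in V(G)$, then $z(\gamma)+z(\gamma')$ is the set of edges used an odd number of times by a walk from $\pi(\gamma)$ to $\pi(\gamma')$ that stays in $\pi(x)$.

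Choose $\gamma_i\in x_i\cap x_{i+1}$, and let $z_i=z(\gamma_{i-1})+z(\gamma_i)$.
Every edge of $z_i$ has both ends in $\pi(x_i)$, and $z_1+\dots+z_k=\emptyset$.
So every edge of $z_2$ also lies in some $z_i$ with $i\neq2$, and by the choice of $\pi$ we have $i\in\{1,3\}$.
The vertices $\pi(\gamma_1)\in\pi(x_1)$ and $\pi(\gamma_2)\in\pi(x_3)$ are distinct, and they are the only vertices of odd degree in $z_2$.
Hence $z_2$ contains a path between them.
Each edge of this path has both ends in $\pi(x_1)$ or both ends in $\pi(x_3)$.
This is impossible, since these two sets are disjoint.
\end{proof}

Section~\ref{sec:chordal} now applies to $G$.
Let $H$ be the hypergraph on $V(G)$ whose hyperedges are the sets $e_{Q(\gamma)}$ for $\gamma\in\Gamma$.

\begin{lemma}\label{lem:borel}
The hypergraph $H$ is Borel.
\end{lemma}

\begin{proof}
The set $W_0=\{(\gamma,x)\mid x\in Q(\gamma)\}$ is compact, and so is the adjacency relation of $G$.
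For $x\notin Q(\gamma)$, we have $u\in P_{Q(\gamma)}(x)$ if and only if $u\in N(x)$ and there is a walk $u=u_0,u_1,\dots,u_t$, for some $t\geq0$, with $u_t\in Q(\gamma)$ and $u_1,\dots,u_t\notin N[x]$.
In compact metrizable spaces, open and closed sets are $\sigma$-compact, and $\sigma$-compact sets are closed under finite intersections, countable unions, and projections.
So the triples $(\gamma,x,u)$ with $x\notin Q(\gamma)$ and $u\in P_{Q(\gamma)}(x)$ form a $\sigma$-compact set.

For $j\in[m]$, let $p_j(\gamma,x)$ be the vertex of color $j$ in the clique $P_{Q(\gamma)}(x)$, when there is one.
This partial function has a $\sigma$-compact graph, so the preimage of every closed set is $\sigma$-compact.
Thus $p_j$ is a Borel function with a Borel domain.

Let $W_{t+1}$ consist of $W_t$ and all pairs $(\gamma,x)\notin W_0$ such that $(\gamma,p_j(\gamma,x))\in W_t$ whenever $p_j(\gamma,x)$ is defined.
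By induction on $t$ and~\eqref{eq:rule}, both $W_t$ and $\{(\gamma,x)\in W_t\mid x\in e_{Q(\gamma)}\}$ are Borel.
Every vertex has finitely many parents, so by Lemma~\ref{lem:parents} every pair lies in some $W_t$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=2^d-1$.
By Lemmas~\ref{lem:vc} and~\ref{lem:borel}, $H$ is a Borel hypergraph of VC-dimension at most $2d+1$.
For each $\gamma\in\Gamma$, the pair $S_\gamma=(\emptyset,Q(\gamma))$ is a sample, realized by $e_{Q(\gamma)}$.
By Lemma~\ref{lem:transversal}, if $e_{Q(\delta)}$ realizes $S_\gamma$, then $Q(\delta)=Q(\gamma)$.

Let $(\kappa,\rho)$ be a measurable proper scheme of $H$.
For a set $J\subsetneq[m]$ and a bitstring $\beta$, let
\[
B_{J,\beta}=\bigl\{\gamma\in\Gamma \bigm| \rho\bigl((\emptyset,\{\gamma\Gamma_i\mid i\in J\}),\beta\bigr)\text{ is disjoint from }Q(\gamma)\bigr\}.
\]
The maps $\gamma\mapsto\gamma\Gamma_i$ are continuous, so this set is universally measurable.
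We show that it has Haar measure zero.

Suppose otherwise, and choose $j\in[m]\setminus J$.
The translates $B_{J,\beta}\,g_j^n$ for $n\geq0$ all have the same positive measure, so two of them intersect.
Hence there are $\gamma\in\Gamma$ and $n\geq1$ such that both $\gamma$ and $\gamma'=\gamma g_j^n$ lie in $B_{J,\beta}$.
For $i\in J$, we have $g_j\in\Gamma_i$, and so $\gamma\Gamma_i=\gamma'\Gamma_i$.
The reconstructor thus receives the same input for $\gamma$ and $\gamma'$.
Its output is a hyperedge realizing both $S_\gamma$ and $S_{\gamma'}$, which forces $Q(\gamma)=Q(\gamma')$.
In particular, $g_j^n\in\Gamma_j$.
However, the continuous homomorphism $\Gamma\to\mathbb Z/(n+1)\mathbb Z$ that sends $g_j$ to $1$ and the other generators to $0$ vanishes on $\Gamma_j$ and not on $g_j^n$.
This is a contradiction.

There are countably many pairs $(J,\beta)$, so almost every $\gamma$ lies in none of the sets $B_{J,\beta}$.
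For such $\gamma$, the subsample in $\kappa(S_\gamma)$ must contain all $m$ vertices of $Q(\gamma)$.
\end{proof}

\section{Finite hypergraphs}\label{sec:finite}

Fix $d\geq2$ and $b\geq0$.
Let $n=d\cdot28^d\cdot2^{b+1}$, and let $q\geq dn$ be a prime.
We order $\F_q$ as $0<1<\dots<q-1$.
The elements of $W=\F_q^n$ are called \defin{words}, and we order them lexicographically.
Choose distinct elements $\alpha_{i,k}\in\F_q$ for $i\in[d]$ and $k\in[n]$.
For a polynomial $f$ over $\F_q$ of degree less than $n$, define
\[
w_i(f)=\bigl(f(\alpha_{i,1}),\dots,f(\alpha_{i,n})\bigr)
\quad\text{and}\quad
e_f=\{(i,w)\in[d]\times W\mid w\leq w_i(f)\}.
\]
Let $H$ be the hypergraph with vertex set $[d]\times W$ and hyperedges $e_f$.

The values of $f$ at any $n$ distinct points can be chosen freely, and they determine $f$.
In particular, $e_f$ determines $f$.
Two vertices $(i,w)$ and $(i,w')$ are never shattered, so the VC-dimension of $H$ is at most $d$.
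For $w=(1,0,\dots,0)$, we have $(i,w)\in e_f$ exactly when $f(\alpha_{i,1})\neq0$.
So $\{(i,w)\mid i\in[d]\}$ is shattered, and the VC-dimension is $d$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}\,(i)]
We construct a random sample.
Choose $\ell=(\ell_1,\dots,\ell_d)$ uniformly among the tuples of positive integers with sum $n$, and independently choose $f$ uniformly.
Then, for each $i\in[d]$, choose $u_i^+$ and $u_i^-$ independently and uniformly among the words that agree with $w_i(f)$ in the first $\ell_i$ letters.
Given $\ell$, the $d$ prefixes of lengths $\ell_1,\dots,\ell_d$ are independent and uniform, and they determine $f$.

Note that $\ell_i<n$.
Call the outcome \defin{good} if for every $i$, the letters in position $\ell_i+1$ of the words $u_i^+$, $w_i(f)$, $u_i^-$ are strictly increasing in this order.
Given $\ell$, these $3d$ letters are independent and uniform, since $d\leq n$.
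As $q\geq21$, we get
\begin{equation}\label{eq:good}
\Pr[\text{good}]=\left(\binom q3\Big/q^3\right)^{d}\geq7^{-d}.
\end{equation}
For a good outcome,
\[
S=\bigl(\{(i,u_i^+)\mid i\in[d]\},\ \{(i,u_i^-)\mid i\in[d]\}\bigr)
\]
is a sample realized by $e_f$.
No other hyperedge realizes it.
Indeed, if $e_g$ does, then $u_i^+\leq w_i(g)<u_i^-$ for each $i$.
So $w_i(g)$ and $w_i(f)$ agree in the first $\ell_i$ letters, and $g=f$.

\begin{claim*}
Let $J\subseteq[d]\times\{+,-\}$ with $|J|\leq2d-2$, and let $g$ be a polynomial of degree less than $n$ chosen as a function of the words $u_i^\sigma$ with $(i,\sigma)\in J$.
Then the probability that the outcome is good and $g=f$ is at most $d/n$.
\end{claim*}

\begin{proof}[Proof of the claim]
Suppose first that $J$ omits both $(i,+)$ and $(i,-)$ for some $i$.
Condition on $\ell$ and on the words $u_h^+,u_h^-$ for all $h\neq i$.
This fixes $g$, while the first $\ell_i$ letters of $w_i(f)$ remain uniform.
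So $g=f$ with probability at most $1/q\leq d/n$.

Otherwise, there are $i\neq j$ and signs $\sigma,\tau$ such that $J$ contains no pair with first entry $i$ or $j$ other than $(i,\sigma)$ and $(j,\tau)$.
Let $\mathcal D$ consist of the words $u_i^\sigma$ and $u_j^\tau$, and of $\ell_h,u_h^+,u_h^-$ for all $h\notin\{i,j\}$.
Both $g$ and $s=\ell_i+\ell_j$ are functions of $\mathcal D$.
Given $\ell$, the words $u_i^\sigma$ and $u_j^\tau$ are uniform in $W$, independent of each other and of the rest of $\mathcal D$.
Hence the distribution of $\mathcal D$ given $\ell$ depends only on the numbers $\ell_h$ with $h\notin\{i,j\}$.
It follows that, given $\mathcal D$, the number $\ell_i$ is uniform in $[s-1]$.

If the outcome is good and $g=f$, then $\ell_i$ is the length of the longest common prefix of $u_i^\sigma$ and $w_i(g)$.
This length is a function of $\mathcal D$, so the probability in question is at most $\mathbb E[1/(s-1)]$.
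There are $\binom{n-2}{d-2}$ possible values of $(\ell_h)_{h\notin\{i,j\}}$, and each extends to exactly $s-1$ of the $\binom{n-1}{d-1}$ values of $\ell$.
Therefore,
\[
\mathbb E\left[\frac1{s-1}\right]=\binom{n-2}{d-2}\Big/\binom{n-1}{d-1}=\frac{d-1}{n-1}\leq\frac dn.\qedhere
\]
\end{proof}

Suppose that $(\kappa,\rho)$ is a proper scheme of $H$ that keeps at most $2d-2$ vertices and uses at most $b$ bits.
Fix a set $J$ as in the claim and a bitstring $\beta$ of length at most $b$.
Let $g_{J,\beta}$ be the polynomial of the hyperedge that $\rho$ returns on $\beta$ and the vertices $(i,u_i^\sigma)$ for $(i,\sigma)\in J$, each labeled by $\sigma$.
If these labeled vertices do not form a sample, let $g_{J,\beta}=0$.
For every good outcome we have $\rho(\kappa(S))=e_f$, so $g_{J,\beta}=f$ for some pair $(J,\beta)$.
There are fewer than $4^d\cdot2^{b+1}$ pairs, and so the claim gives
\[
\Pr[\text{good}]<4^d\cdot2^{b+1}\cdot\frac dn=7^{-d}.
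\]
This contradicts~\eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\,(ii)]
We begin with the proper scheme, which uses no bits.

\header{Compression.}
Let $(X^+,X^-)$ be a sample.
For each $i\in[d]$, keep the vertex $(i,w)\in X^+$ with the largest $w$.
For each $i\in[d-1]$, keep the vertex $(i,w)\in X^-$ with the smallest $w$.
Vertices that do not exist are skipped, so at most $2d-1$ vertices are kept.

\header{Reconstruction.}
Among the hyperedges $e_g$ that realize the received sample, return the one with the smallest $w_d(g)$.

\header{Proof of correctness.}
The hyperedge $e_g$ contains $X^+$ and avoids every $(i,w)\in X^-$ with $i<d$, because the kept vertices are the extreme ones.
If $e_f$ realizes $(X^+,X^-)$, then $w_d(g)\leq w_d(f)$.
So $e_g$ also avoids every $(d,w)\in X^-$.

For the improper scheme, keep only the at most $d$ vertices of $X^+$ chosen above, and return the set of all $(i,w')$ such that $w'\leq w$ for some kept vertex $(i,w)$.
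This set contains $X^+$ and is contained in every hyperedge that realizes the sample.
\end{proof}

\section{Samples with no common hyperedge}\label{sec:hall}

\begin{proof}[Proof of Proposition~\ref{prop:hall}]
We work in the vector space of real functions on the set of hyperedges.
For a finite set $T$ of vertices, let $\chi_T(e)$ be $1$ if $T\subseteq e$ and $0$ otherwise.
For finite disjoint sets $X^+$ and $X^-$ of vertices, the indicator function of the hyperedges that realize $(X^+,X^-)$ is
\[
p_{(X^+,X^-)}=\sum_{U\subseteq X^-}(-1)^{|U|}\chi_{X^+\cup U}.
\]
If $T$ is not shattered, then this function is zero for some partition $(X^+,X^-)$ of $T$.
This expresses $\chi_T$ through the functions $\chi_{T'}$ with $T'\subsetneq T$.
By induction, for every sample $S$, the function $p_S$ lies in the span of the functions $\chi_T$ with $T$ a shattered set of vertices of $S$.

The functions $p_S$ for $S\in\mathcal F$ are nonzero and have pairwise disjoint supports, so they are linearly independent.
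Hence, for any $k$ samples of $\mathcal F$, at least $k$ shattered sets are contained in one of these samples.
Each sample contains finitely many shattered sets.
The assignment now exists by Hall's theorem, in its version for arbitrary families of finite sets~\cite{Hal48}.
\end{proof}

\section{Open problems}\label{sec:open}

For finite hypergraphs, the largest size that a proper scheme may need at VC-dimension $d\geq2$ lies between $2d-1$ and $2^{\Oh(d)}$.
Theorem~\ref{thm:main} shows that a subexponential construction would have to make choices with no measurable counterpart.
Proposition~\ref{prop:hall} suggests that such choices can be powerful.

\begin{question}
Does every finite hypergraph of VC-dimension $d$ have a proper scheme of size polynomial in $d$?
Is there one that keeps $\Oh(d)$ vertices and uses a number of bits depending only on $d$?
\end{question}

Chernikov's construction relies on the axiom of choice for infinite hypergraphs, and we have not shown that it can be made measurable.

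\begin{question}
Does every Borel hypergraph of VC-dimension $d$ have a measurable proper scheme of size $2^{\Oh(d)}$?
\end{question}

Both of our lower bounds use properness in an essential way, and the sample compression conjecture itself remains open.
Its measurable form may be easier to refute.

\begin{question}
Are there Borel hypergraphs whose measurable schemes, proper or not, need size superlinear in the VC-dimension?
\end{question}

\end{document}
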